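\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Optimal Frame Bounds for Separable Lattices]{Optimal Gaussian Gabor Frame Bounds for Separable Lattices: One Argument for Both Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Faulhuber \& Steinerberger that, for the standard Gaussian window and integer redundancy, the square lattice has the best lower and the best upper frame bound among rectangular lattices. The proof treats the two bounds together, does not distinguish even from odd redundancy, and applies without change to every real redundancy $\delta\geq 2$. It rests on averaging the frame operators of a rectangle and its mirror image.
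\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction.}
Gabor \cite{Gab46} suggested in 1946 that a signal should be analyzed by testing it against translated and modulated copies of a Gaussian. For $x,\omega\in\R$ we write
$$
\pi(x,\omega)f(v)=e^{2\pi i\omega v}f(v-x)\qquad\mbox{and}\qquad g_0(v)=2^{1/4}e^{-\pi v^2}.
$$
The separable (or rectangular) lattice $\Lambda=\alpha\Z\times\beta\Z$, $\alpha,\beta>0$, has redundancy $\delta=(\alpha\beta)^{-1}$. Its frame bounds are the largest $A\geq0$ and the smallest $B$ for which
$$
A\norm{f}_2^2\leq\sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g_0\rangle|^2\leq B\norm{f}_2^2\qquad\mbox{for all } f\in L^2(\R).
$$
Equivalently, $A$ and $B$ are the infimum and the supremum of $\langle Sf,f\rangle$ over unit vectors, where
$$
Sf=\sum_{\lambda\in\Lambda}\langle f,\pi(\lambda)g_0\rangle\,\pi(\lambda)g_0
$$
is the frame operator. Our reference for these notions is \cite{Gro01}. By work of Lyubarskii \cite{Lyu92} and Seip \& Wallst\'en \cite{Sei92,SeiWal92}, one has $A>0$ exactly when $\delta>1$. This criterion does not see the shape of the lattice. The values of $A$ and $B$ do depend on it, and one would like to know the best shape for a given $\delta$.

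\section{Statement of results}

\subsection{Main result.}
The square lattice was proposed as the optimizer by Le Floch, Alard \& Berrou \cite{Flo95}. Strohmer \& Beaver \cite{StrBea03} found that the hexagonal lattice does better, and suggested that the square should still be best among rectangles. Faulhuber \& Steinerberger \cite{FauSte17} established this for integer redundancy. Their theorem is the case $\delta\in\{1,2,3,\dots\}$ of the following statement.

\begin{theorem}[Main result]\label{main}
Let $\delta=1$, or let $\delta\geq2$ be any real number. Among the lattices $\alpha\Z\times\beta\Z$ with $(\alpha\beta)^{-1}=\delta$, the square lattice maximizes $A$ and minimizes $B$. It is the only optimizer of either bound, except that $A=0$ for all these lattices when $\delta=1$.
\end{theorem}

The proof in \cite{FauSte17} starts from Janssen's closed formulas \cite{Jan96} for $A$ and $B$ in terms of theta functions. These depend on the parity of $\delta$, so four inequalities have to be proved. The tools are the modular transformation, the Jacobi triple product, refined logarithmic convexity and concavity estimates, and a further asymptotic comparison for $A$ at odd redundancy. Later work has developed the theta function approach further \cite{Fau21,BetFauSte21} and has treated other windows \cite{FauSha22}. The assertion for all real $\delta>1$ is Conjecture 2.4 in \cite{Fau21}; we know of no earlier proof at a non-integer redundancy.

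We will compare the frame operators without computing their bounds. Apart from elementary Fourier analysis, we use two textbook descriptions of $S$, namely \eqref{janssen} and, for $\delta=1$, \eqref{zak}. No result of \cite{FauSte17} or \cite{Jan96} is needed. We do not reprove the theta function inequalities of \cite{FauSte17}, which are of interest in their own right.

\subsection{Redundancy at least two.}
We parametrize the lattices of redundancy $\delta$ by
$$
\alpha=\delta^{-1/2}e^{t/2},\qquad\beta=\delta^{-1/2}e^{-t/2},\qquad t\in\R,
$$
and call their frame bounds $A(t)$ and $B(t)$. The square lattice is $t=0$. With $c=\pi\delta/2$, we introduce weights and unitary operators
$$
w_{kl}(t)=\exp\left(-c\,(k^2e^t+l^2e^{-t})\right),\qquad U_{kl}=e^{-\pi i\delta kl}\,\pi(k,\delta l)\qquad(k,l\in\Z),
$$
and we set
$$
H_t=\sum_{(k,l)\neq(0,0)}w_{kl}(t)\,U_{kl}.
$$
For a bounded self-adjoint operator $H$, let $m(H)=\sup_{\norm{f}_2=1}\langle Hf,f\rangle$. We will see in Section~\ref{prelim} that $H_t$ is self-adjoint, that $A$ and $B$ are even functions of $t$, and that
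\begin{equation}\label{bounds}
A(t)=\delta\left(1-m(-H_t)\right),\qquad B(t)=\delta\left(1+m(H_t)\right).
\end{equation}
For $\delta\geq2$, Theorem \ref{main} is therefore equivalent to the next statement.

\begin{theorem}[Both frame bounds]\label{both}
If $\delta\geq2$ and $t>0$, then $m(\pm H_t)>m(\pm H_0)$ for either choice of sign.
\end{theorem}

The idea is that, for moderate $t$, the average of $H_t$ and $H_{-t}$ is a \emph{magnified} copy of $H_0$ up to a small error. Magnification pushes both ends of the spectrum outwards, and so it worsens both frame bounds. For large $t$, it is enough to test $H_t$ on functions with small support. The error is controlled by the following estimate, which says that the four neighbors of the origin dominate all other terms.

\begin{theorem}[Four weights dominate]\label{weights}
Let $c\geq\pi$ and $q=e^{-c}$.
\begin{enumerate}
\item[(i)] We have
$$
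\sum_{k^2+l^2\geq2}w_{kl}(0)\leq0.2\,q\qquad\mbox{and}\qquad\sum_{(k,l)\neq(0,0)}w_{kl}(0)<0.19.
$$
\item[(ii)] Let $t>0$ satisfy $ce^{-t}\geq2$, and put $d_{kl}=w_{kl}(t)+w_{kl}(-t)-2w_{kl}(0)$. The four numbers $d_{kl}$ with $k^2+l^2=1$ have a common value $d>0$, and
$$
\sum_{k^2+l^2\geq2}|d_{kl}|\leq1.6\,d.
$$
\end{enumerate}
\end{theorem}

Some ingredients have clear precedents. Estimates by leading terms, and a division into nearly square and elongated lattices, appear in the scalar arguments of \cite{FauSte17}. Bounding $S$ by the absolute sum of its coefficients goes back to Tolimieri \& Orr \cite{TolOrr95}. The symmetry $t\mapsto-t$ is well known, see \cite{FauSha22}. Our contribution is the comparison of $H_t+H_{-t}$ with a multiple of $H_0$.

\subsection{Critical redundancy.}
The remaining case is a short consequence of the same estimates.

\begin{theorem}[Critical redundancy]\label{critical}
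If $\delta=1$, then $A(t)=0$ for all $t$, and $B(t)>B(0)$ for $t\neq0$.
\end{theorem}

\subsection{Open problems.}
Theorem \ref{main} leaves out the range $1<\delta<2$. As $\delta$ approaches $1$, the weights decay too slowly for our error estimates. It would also be interesting to know whether an average over rotations can be used to show that the hexagonal lattice is optimal among all lattices. For even integer redundancy this is known \cite{Fau18,BetFauSte21}.

\section{Preliminary reductions}\label{prelim}

\subsection{Explicit formulae.}
We use Janssen's representation (\cite{DauLanLan95,Jan95}, see \cite[Section 7.2]{Gro01}). For a Schwartz window $g$ and any $\alpha,\beta>0$, it states that the frame operator is given by the absolutely norm-convergent series
\begin{equation}\label{janssen}
S=\frac1{\alpha\beta}\sum_{k,l\in\Z}\left\langle g,\pi\left(\tfrac k\beta,\tfrac l\alpha\right)g\right\rangle\,\pi\left(\tfrac k\beta,\tfrac l\alpha\right).
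\end{equation}
A Gaussian integral gives $\langle g_0,\pi(x,\omega)g_0\rangle=e^{-\pi ix\omega}e^{-\pi(x^2+\omega^2)/2}$. Since $\beta^{-2}=\delta e^t$ and $\alpha^{-2}=\delta e^{-t}$, the inner product in \eqref{janssen} equals $e^{-\pi i\delta kl}w_{kl}(t)$ when $g=g_0$. The unitary dilation $Df(v)=\beta^{-1/2}f(v/\beta)$ satisfies $D\pi(k/\beta,l/\alpha)D^{-1}=\pi(k,\delta l)$. Hence
$$
DSD^{-1}=\delta\,(I+H_t).
$$
This shows that $H_t$ is self-adjoint and proves \eqref{bounds}. The point of the dilation is that the operators $U_{kl}$ do not depend on $t$.

The Fourier transform is unitary and sends $\pi(x,\omega)g_0$ to $e^{2\pi ix\omega}\pi(\omega,-x)g_0$. Thus $\alpha\Z\times\beta\Z$ and $\beta\Z\times\alpha\Z$ have the same frame bounds. In other words, $A$ and $B$ are even, and
\begin{equation}\label{even}
m(\pm H_{-t})=m(\pm H_t).
\end{equation}

\subsection{A useful lemma.}
The next lemma is a form of the classical observation that the periodization of the squared window, suitably normalized, lies between the frame bounds \cite{Dau90}. Here and below, the only numerical facts we need are $7.38<e^2<7.4$ (so that $e^6>400$) and $e^\pi>23$.

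\begin{lemma}\label{useful}
If $z\geq\max\{2,ce^{-t}\}$, then $m(\pm H_t)\geq1.9\,e^{-z}$.
\end{lemma}

\begin{proof}
Put $y=ce^{-t}$ and
$$
u_y(v)=2\sum_{l\geq1}e^{-yl^2}\cos(2\pi\delta lv).
$$
If $f$ is supported in an interval of length less than $1$, then $\langle U_{kl}f,f\rangle=0$ for $k\neq0$, and so $\langle H_tf,f\rangle=\int u_y|f|^2$. Letting $|f|^2$ concentrate at a point, we see that all values of $u_y$ lie in the interval $[-m(-H_t),m(H_t)]$. The same holds for $u_z$, because for $z>y$ it is the convolution of $u_y$ with a centered Gaussian probability density. Finally, $u_z(0)\geq2e^{-z}$, and the alternating series at $v=1/(2\delta)$ gives
$$
-u_z\left(\tfrac1{2\delta}\right)\geq2e^{-z}-2e^{-4z}\geq1.9\,e^{-z}.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{weights}}

Since $k^2\geq1+3(k-1)$ for integers $k\geq1$, we have for $z\geq2$
\begin{equation}\label{geom}
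\sum_{k\in\Z}e^{-k^2z}\leq1+\frac{2e^{-z}}{1-e^{-3z}}\leq1+2.01\,e^{-z}<1.28.
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
By \eqref{geom} and $q<1/23$,
$$
\sum_{(k,l)\neq(0,0)}w_{kl}(0)\leq(1+2.01\,q)^2-1\leq4.2\,q<0.19.
$$
The terms with $k^2+l^2=1$ contribute exactly $4q$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
The four numbers in question all equal $d=e^{-ce^t}+e^{-ce^{-t}}-2q$. By Taylor's formula,
\begin{equation}\label{taylor}
d_{kl}=\int_{-t}^t(t-|s|)\,w_{kl}''(s)\,ds.
\end{equation}
Fix $s\in[-t,t]$ and put $x=ce^s$ and $y=ce^{-s}$, so that $x,y\geq2$. With $X=k^2x$ and $Y=l^2y$,
$$
w_{kl}''(s)=\left((X-Y)^2-X-Y\right)e^{-X-Y}.
$$
Write $h(X)=X(X-1)e^{-X}$. Then $w_{10}''(s)=h(x)>0$ and $w_{01}''(s)=h(y)>0$; in particular $d>0$. Each of $X,Y$ is either $0$ or at least $2$, so $(X-Y)^2-X-Y$ and its negative are both at most $X(X-1)+Y(Y-1)$. Therefore
\begin{equation}\label{split}
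|w_{kl}''(s)|\leq h(k^2x)\,e^{-l^2y}+h(l^2y)\,e^{-k^2x}.
\end{equation}
Next, $x\geq2$ gives $x/(x-1)\leq2$ and hence
$$
\sum_{k\geq2}\frac{h(k^2x)}{h(x)}\leq\sum_{k\geq2}2k^4e^{-2(k^2-1)}<0.09.
$$
Indeed, the last series starts with $32e^{-6}<0.08$, and the ratio of consecutive terms is at most $(3/2)^4e^{-10}<0.1$. Thus $\sum_{k\in\Z}h(k^2x)\leq2.18\,h(x)$, and likewise for $y$. Summing \eqref{split} and using \eqref{geom}, we obtain
$$
\sum_{k,l\in\Z}|w_{kl}''(s)|\leq2.18\cdot1.28\,\left(h(x)+h(y)\right)\leq2.8\,\left(w_{10}''(s)+w_{01}''(s)\right).
$$
Now \eqref{taylor} yields $\sum_{k,l}|d_{kl}|\leq5.6\,d$. The terms with $k^2+l^2=1$ contribute exactly $4d$.
\end{proof}

\section{Proof of Theorem \ref{both}}

The assumption $\delta\geq2$ means that $c\geq\pi$. Fix a sign and let $t>0$. If $ce^{-t}<2$, then Lemma~\ref{useful} with $z=2$ and Theorem \ref{weights}(i) give
$$
m(\pm H_t)\geq1.9\,e^{-2}>0.25>\norm{H_0}\geq m(\pm H_0).
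$$
If $ce^{-t}\geq2$, we consider the self-adjoint operator
$$
R=H_t+H_{-t}-\left(2+\frac dq\right)H_0=\sum_{(k,l)\neq(0,0)}\left(d_{kl}-\frac dq\,w_{kl}(0)\right)U_{kl}.
$$
The four terms with $k^2+l^2=1$ vanish, so Theorem \ref{weights} shows that $\norm{R}\leq1.6\,d+0.2\,d=1.8\,d$. The functional $m$ is subadditive, positively homogeneous and bounded by the operator norm. Together with \eqref{even}, this gives
$$
\left(2+\frac dq\right)m(\pm H_0)\leq m(\pm H_t)+m(\pm H_{-t})+\norm{R}\leq2\,m(\pm H_t)+1.8\,d.
$$
Lemma \ref{useful}, applied to the square lattice with $z=c$, says that $m(\pm H_0)\geq1.9\,q$. Therefore
$$
2\,m(\pm H_t)\geq2\,m(\pm H_0)+1.9\,d-1.8\,d>2\,m(\pm H_0).\eqno\qed
$$

\section{Proof of Theorem \ref{critical}}

Here $\alpha=e^{t/2}$ and $\beta=1/\alpha$. At critical redundancy, the Zak transform diagonalizes the frame operator \cite[Section 8.3]{Gro01}: $S$ is unitarily equivalent to multiplication by $\alpha|Z|^2$ on $L^2([0,\alpha]\times[0,1/\alpha])$, where
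\begin{equation}\label{zak}
Z(x,\omega)=\sum_{k\in\Z}g_0(x-k\alpha)\,e^{2\pi ik\alpha\omega}.
\end{equation}
The function $Z$ is continuous. At $(\alpha/2,1/(2\alpha))$ the terms with indices $k$ and $1-k$ cancel, so $A(t)=0$. By Poisson summation,
$$
|Z(x,\omega)|\leq\sum_{k\in\Z}g_0(x-k\alpha)=\frac1\alpha\sum_{l\in\Z}g_0(l/\alpha)\,e^{2\pi ilx/\alpha}\leq\frac1\alpha\sum_{l\in\Z}g_0(l/\alpha),
$$
with equality throughout at $x=\omega=0$. Consequently,
$$
B(t)=\alpha Z(0,0)^2=\sum_{k\in\Z}g_0(k\alpha)\sum_{l\in\Z}g_0(l/\alpha)=\sqrt2\sum_{k,l\in\Z}e^{-\pi(k^2e^t+l^2e^{-t})}.
$$
The terms of the last sum are the weights of Theorem \ref{weights} for the value $c=\pi$. Since $B$ is even, we may assume $t>0$. If $\pi e^{-t}<2$, then the terms with $k=0$ and part (i) give
$$
B(t)>\sqrt2\,(1+2e^{-2})>1.19\sqrt2>B(0).
$$
If $\pi e^{-t}\geq2$, then part (ii) gives
$$
\sqrt2\,\left(B(t)-B(0)\right)=\sum_{k,l\in\Z}d_{kl}\geq4d-1.6\,d>0.
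$$
This proves Theorem \ref{critical} and completes the proof of Theorem \ref{main}.\qed

\end{document}
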